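\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Globalizing holomorphic families of Harish-Chandra modules by halving
$K$--types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wallach's theorem that a holomorphic family of
Harish-Chandra modules over a connected complex manifold is globalized by a
holomorphic family of smooth Fr\'echet representations. It rests on one
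identity, independent of the parameter, which recovers a vector up to a small
error from finitely many vectors whose $K$--types are half as large. We also
show that the identification with the $K$--finite vectors, and in general the
action of $K$, must be allowed to vary with the parameter.
\end{abstract}

\section*{Introduction}

The Casselman--Wallach (C-W) theorem attaches to each Harish-Chandra module
$V$ of a real reductive group $G$ a unique smooth Fr\'echet representation
$\overline V$ of moderate growth. The main theorem of Wallach's paper
\cite[Theorem 8.2]{W} says that a holomorphic family of modules $V_x$ over a
connected complex manifold is globalized by a holomorphic family of
representations on one Fr\'echet space $W$. We give a shorter proof for the
same groups, families and manifolds (Theorem \ref{main}). The representations
obtained are the $\overline{V_x}$, and their growth is locally uniform in $x$.

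The word ``globalize'' is not defined in \cite{W}, and it needs care. Here it
means that $V_x$ is identified with the $K$--finite vectors at $x$ by an
isomorphism $T_x$ which, together with its inverse, is holomorphic in $x$. The
two stricter readings are false for $SU(1,1)$. First, $T_x$ cannot always be
independent of $x$, even over a disc. Thus Corollary 8.3 of \cite{W} fails as
stated; the isomorphism of continuous families in Theorem 8.1 there is
afterwards used as an equality. Second, over some manifolds the action of $K$
on $W$ cannot be independent of $x$. It can always be made so if $T_x$ is only
required to be real analytic on each $K$--type (Corollary \ref{fixedK}). We do
not decide whether holomorphy and a fixed action of $K$ can be had together
over a small polydisc. All our comments on \cite{W} refer to the arXiv text of
April 2020.

The closest earlier work, besides \cite{W}, is van der Noort's thesis
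\cite{vdN}. We reprove his finiteness theorem, keeping his argument for
bounding infinitesimal characters. From \cite{W} we take the idea of obtaining
norms by writing $V_x$ as a quotient of a universal module that embeds in
induced representations. Polynomial bounds in the $K$--type are the basis of
the proof of the C-W theorem by Bernstein and Kr\"otz \cite{BK}, who also
treat parabolically induced families; sharper bounds for a single module are
in \cite{GK}. The semiclassical view of representations is developed in
\cite{NV}. Our last step is Pe\l czy\'nski's decomposition method \cite{P},
which Vogt \cite{Vo} applied to the space $s$ of rapidly decreasing sequences.

No result of \cite{W} or \cite{vdN} is assumed. Apart from basic structure
theory we quote the C-W theorem for a single module, the subrepresentation
theorem, the calculus of principal symbols, and B\'ar\'any's form of
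Carath\'eodory's theorem. We have no need for the subalgebra $\mathbf D$, the
Kostant--Rallis theorem, the $J$--modules and their imbedding theorem,
intertwining operators, the theory of continuous Hilbert families, or gluing.
Appendix \ref{division} contains an elementary lemma on polynomials. Appendix
\ref{examples} contains the two counterexamples and plays no part in the
proof.

The argument runs as follows. Every cotangent vector of the flag manifold can
be contracted by an element of $G$. Hence, in a principal series, the
$K$--types of size at most $2^n$ form a direct summand of a fixed number of
copies of those of size at most $2^{n-1}$. The maps involved are given by
measures on $G$, so they make sense in every $V_x$ and are holomorphic in $x$.
Iteration exhibits $\overline{V_x}$ as a holomorphic direct summand of $s$. A
convexity argument exhibits $s$ as a holomorphic direct summand of
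$\overline{V_x}$. Two explicit formulas then give an isomorphism
$\overline{V_x}\cong s$ over the whole parameter space.

\section{Families and their globalizations}

As in \cite{W}, $G$ is a real reductive group of inner type and $K$ is a
maximal compact subgroup. Real Lie algebras carry a subscript $o$, which is
dropped on complexifying. Let $\fg=\fk\oplus\fp$ and $G=NAK$ be Cartan and
Iwasawa decompositions, and write $g\in Na(g)\kappa(g)$. Let $M$ be the
centralizer of $A$ in $K$, $Z$ the center of $U(\fg)$, and $\|g\|$ a norm on
$G$ in the sense of \cite[2.A.2]{RRG}.

Give $K$ a bi-invariant metric. Its Casimir operator $\Delta\geq0$ acts on
$\gamma\in\hat K$ by a scalar $|\gamma|^2$. In any $K$--module $V$, let
$e_\gamma$ be the projection onto the isotypic component $V(\gamma)$, and put
\[
e_n=\sum_{|\gamma|\leq2^n}e_\gamma,\qquad V[n]=e_nV\qquad(n\geq0).
\]
A Harish-Chandra module is a finitely generated admissible $(\fg,K)$--module.
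We use the C-W theorem in the following form \cite[11.6.7]{RRG}.

\begin{theorem}\label{CW}
Each Harish-Chandra module $V$ is the module of $K$--finite vectors of a
smooth Fr\'echet representation $\overline V$ of moderate growth. This
representation is unique up to an isomorphism that is the identity on $V$.
\end{theorem}

Let $X$ be a connected, second countable complex manifold. The next two
definitions agree with those of \cite{W}.

\begin{definition}
A \emph{holomorphic family of Harish-Chandra modules} $(\pi,V)$ over $X$
consists of a $K$--module $V$ and Harish-Chandra module structures
$V_x=(\pi_x,V)$, $x\in X$, extending the action of $K$. For $u\in U(\fg)$ and
$v\in V$, the map $x\mapsto\pi_x(u)v$ is required to be locally a holomorphic
map into a finite dimensional subspace.
\end{definition}

\begin{definition}
A \emph{continuous family of smooth Fr\'echet representations} $(\lambda,W)$
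consists of smooth representations $\lambda_x$ of $G$ on a Fr\'echet space $W$
such that $(x,g,w)\mapsto\lambda_x(g)w$ is continuous. It is
\emph{holomorphic} if this map is holomorphic in $x$. It has \emph{locally
uniform moderate growth} if, for each compact $\omega\subset X$ and continuous
seminorm $p$, there are $r$ and a continuous seminorm $q$ with
$p(\lambda_x(g)w)\leq\|g\|^rq(w)$ for $x\in\omega$.
\end{definition}

\begin{definition}\label{glob}
A holomorphic family $(\lambda,W)$ \emph{globalizes} $(\pi,V)$ if there are
$(\fg,K)$--isomorphisms $T_x$ of $V_x$ onto the $K$--finite vectors of
$\lambda_x$ such that
\[
x\mapsto T_xv\in W,\qquad x\mapsto T_x^{-1}\lambda_x(e_\gamma)w\in V(\gamma)
\]
are holomorphic for all $v\in V$, $w\in W$ and $\gamma\in\hat K$.
\end{definition}

From now on $(\pi,V)$ is a holomorphic family of Harish-Chandra modules over
$X$, and $|\cdot|$ is the norm of a fixed $K$--invariant inner product on $V$.
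The action of $G$ on $\overline{V_x}$ is also written $\pi_x$.

\section{Halving the $K$--types of a principal series}

Let $(\sigma,F)$ be a finite dimensional unitary representation of $M$. Let
$H^\sigma$ be the space of $f\in L^2(K,F)$ with $f(mk)=\sigma(m)f(k)$. For
$\nu\in\fa^*$ the principal series acts on it by
\[
\pi_\nu(g)f(k)=a(kg)^\nu f(\kappa(kg)).
\]
Put $\|f\|_{(d)}=\|(1+\Delta)^{d/2}f\|$ for $d=0,1,2,\dots$. For $\nu$ in a
bounded set and $Y$ in a basis of $\fg$ we have the standard estimates
\begin{equation}\label{growth}
\|\pi_\nu(Y)f\|_{(d)}\leq C_d\|f\|_{(d+1)},\qquad
\|\pi_\nu(g)f\|_{(d)}\leq C_d\|g\|^{r_d}\|f\|_{(d)}.
\end{equation}
The first holds because $\pi_\nu(Y)$ is a first order differential operator.
The second is a change of variables for $d=0$, and follows in general from
$\pi_\nu(u)\pi_\nu(g)=\pi_\nu(g)\pi_\nu(Ad(g)^{-1}u)$.

Let $\xi\mapsto g\xi$ be the action of $G$ on $T^*K$ by pull-back under
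$k\mapsto\kappa(kg)$. Let $\Lambda\subset T^*K$ be the set of covectors
conormal to the cosets $Mk$. The group $K$ permutes the fibers of $\Lambda$
transitively, and the fiber over the identity is isomorphic with $\fn_o$ as an
$A$--module. So for each $\xi\in\Lambda$ we can make $|g\xi|$ arbitrarily
small. Fix $\psi\in C_c^\infty(-\frac14,\frac14)$ with $0\leq\psi\leq1$ and
$\psi=1$ near $0$. By compactness there are $g_1,\dots,g_m\in G$ such that
\[
b(\xi)=\prod_{i=1}^m\bigl(1-\psi(|g_i\xi|^2)\bigr)
\]
vanishes on a neighborhood of $\{\xi\in\Lambda:|\xi|\leq2\}$.

Let $(\pi,H)$ be any Hilbert representation of $G$ that is unitary on $K$. For
$n\geq1$ put
\[
\Psi_i=\pi(g_i)^{-1}\psi(4^{-n}\Delta)\pi(g_i),\qquad
D_n=e_n(1-\Psi_1)\cdots(1-\Psi_m)e_n.
\]
Define $L_n:H[n]\to H[n-1]^m$ and $R_n:H[n-1]^m\to H[n]$ by
\begin{align*}
L_nv&=\bigl(\psi(4^{-n}\Delta)\pi(g_i)v\bigr)_{i=1}^m,\\
R_n(w_1,\dots,w_m)&=\sum_{i=1}^m
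e_n(1-\Psi_1)\cdots(1-\Psi_{i-1})\pi(g_i)^{-1}w_i.
\end{align*}
The sum for $R_nL_n$ telescopes, giving the basic identity
\begin{equation}\label{basic}
R_nL_n=1-D_n\quad\text{on }H[n].
\end{equation}
The norms of $L_n$ and $R_n$ are bounded in terms of
$\max_i\|\pi(g_i)^{\pm1}\|$, independently of $n$. Also, $D_n$ and the
components of $L_n$ and $R_n$ are given by compactly supported measures on $G$
that do not depend on $\pi$. In particular they pass to subquotients.

\begin{lemma}\label{small}
For fixed $\sigma$ and $\nu$ in a bounded set, $\|D_n\|\leq C2^{-n}$ in
$(\pi_\nu,H^\sigma)$.
\end{lemma}

\begin{proof}
We use the following facts about semiclassical pseudodifferential operators on
a compact Riemannian manifold \cite[\S\S14.2--14.3]{Zw}. They form an algebra
stable under conjugation by diffeomorphisms. The principal symbol map is onto
and multiplicative, and symbols transform as functions on the cotangent
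bundle. An operator of order at most $0$ has norm $O(1)$ on $L^2$, and norm
$O(h)$ if its principal symbol is zero. For $\chi\in C_c^\infty(\R)$, the
operator $\chi(h^2\Delta)$ has order $-\infty$ and principal symbol
$\chi(|\xi|^2)$.

Take $h=2^{-n}$ and $\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[0,1]$. Then
$D_n=e_nEe_n$, where
\[
E=(1-\Psi_1)\cdots(1-\Psi_m)\chi(h^2\Delta)
\]
is a scalar operator on $K$ with principal symbol $b(\xi)\chi(|\xi|^2)$. The
support of this symbol is compact and misses $\Lambda$. Let $\Delta_M$ be the
Casimir operator of $M$, acting by left translations. The symbol of
$h^2\Delta_M$ vanishes only on $\Lambda$, so we can divide by it and obtain
\[
E=E'h^2\Delta_M+O(h),\qquad\|E'\|=O(1).
\]
This is uniform in $\nu$, which enters only through the multipliers
$a(kg_i^{\pm1})^\nu$, and these stay in a bounded subset of $C^\infty(K)$. On
$H^\sigma$ the operator $\Delta_M$ acts through $\sigma$ and is bounded. Hence
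$E=O(h)$ there.
\end{proof}

\section{Uniform generation}

As a first application we obtain van der Noort's finiteness theorem.

\begin{proposition}\label{finite}
For each compact $\omega\subset X$ there is $n_0$ such that, for all
$x\in\omega$, the space $V[n_0]$ generates $V_x$ and has nonzero intersection
with every nonzero submodule of $V_x$.
\end{proposition}

\begin{proof}
It suffices to show that $I[n_0]\neq0$ for every irreducible subquotient $I$
of every $V_x$, $x\in\omega$.

Fix $x_0\in X$ and $j$ such that $V[j]$ generates $V_{x_0}$. For $z\in Z$ let
$p_x$ be the characteristic polynomial of $\pi_x(z)$ on $V[j]$. Given
$\gamma$, we have $V(\gamma)=e_\gamma\pi_x(U(\fg))V[j]$ for $x$ near $x_0$. So
$p_x(\pi_x(z))$ kills $V(\gamma)$ for these $x$, and by analytic continuation
for all $x$. The roots of $p_x$ are bounded on $\omega$. Letting $z$ run
through generators of $Z$, we see that the infinitesimal characters of the
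modules $I$ lie in a bounded set.

By the subrepresentation theorem \cite[3.8.3]{RRG}, each $I$ embeds in some
$(\pi_\nu,H^\sigma)$ with $\sigma$ irreducible, and its closure there is
$G$--invariant. The bound on infinitesimal characters confines $\sigma$ to a
finite set and $\nu$ to a bounded set. By Lemma \ref{small} there is $n_0$
such that $\|D_n\|<1$ in all these representations when $n>n_0$. By
(\ref{basic}), $L_n:I[n]\to I[n-1]^m$ is then injective. Thus $I[n_0]=0$ would
force $I=0$.
\end{proof}

\section{Hilbert completions of a family}

\begin{proposition}\label{norms}
Let $\omega\subset X$ be compact. There are $K$--invariant inner products on
$V$, with norms $\|\cdot\|_x$ for $x\in\omega$, such that:

1. On each $V(\gamma)$ the norms $\|\cdot\|_x$ and $|\cdot|$ are equivalent,
uniformly in $x$.

2. The module $V_x$ integrates to its completion in $\|\cdot\|_x$. The
estimates (\ref{growth}) and $\|D_n\|\leq C2^{-n}$ hold there with constants
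independent of $x$. The completion of $V$ in all the norms
$\|(1+\Delta)^{d/2}v\|_x$ is $\overline{V_x}$.

Moreover, for $v\in V$ and $\gamma\in\hat K$, the function $e_\gamma\pi_x(g)v$
is continuous on $X\times G$ and holomorphic in $x$.
\end{proposition}

\begin{proof}
Take $n_0$ from Proposition \ref{finite}, put $F=V[n_0]$, and let $\sigma$ be
the action of $M$ on $F$. The $(\fg,K)$--module $P=U(\fg)\otimes_{U(\fk)}F$ is
independent of $x$. The homomorphism $q_x:P\to V_x$,
$u\otimes v\mapsto\pi_x(u)v$, is holomorphic in $x$ and onto for $x\in\omega$.

\emph{An embedding of $P$.} By the Poincar\'e--Birkhoff--Witt theorem,
$P/\fn P=U(\fa)\otimes F$ is the space of $F$--valued polynomials on $\fa^*$.
Let $\epsilon_\nu:P\to F$ be evaluation at $\nu$, and put
$\hat p(\nu)(k)=\epsilon_\nu(kp)$. By Frobenius reciprocity,
$p\mapsto\hat p(\nu)$ is a $(\fg,K)$--map into $(\pi_\nu,H^\sigma)$. The
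resulting map
\[
P\longrightarrow B=\C[\fa^*]\otimes H^\sigma_K,\qquad p\mapsto\hat p,
\]
is injective. Indeed, an element $p\neq0$ of filtration degree $d$ has a
nonzero symbol in $S^d(\fp)\otimes F$, which we view as a polynomial on $\fp$.
The projection of $\fn$ to $\fp$ is orthogonal to $\fa$, so the part of degree
$d$ of $\epsilon_\nu(p)$ is the restriction of the symbol to $\fa\cong\fa^*$.
If $\hat p=0$, the symbol would vanish on $Ad(K)\fa_o=\fp_o$.

\emph{A bound for $q_x$.} Decomposing $\sigma$ into irreducibles writes
$B[n_0]$ as a finite sum of copies of $\C[\fa^*]$. On each copy $Z$ acts
through the infinitesimal character of the principal series, and by
Harish-Chandra's isomorphism each copy is a finitely generated $Z$--module.
Every $z\in Z$ is a bounded operator for the seminorm
$\sup_{x\in\omega}|q_xp|$ on $P[n_0]$. Lemma \ref{div} therefore gives $t$ and
$C$ such that
\begin{equation}\label{qbound}
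\sup_{x\in\omega}|q_xp|\leq C\|p\|,\qquad\text{where}\quad
\|p\|^2=\int_{|\nu|\leq t}\|\hat p(\nu)\|^2\,d\nu,
\end{equation}
for $p\in P[n_0]$. The same bound holds on each $P(\gamma)$, with the same $t$
and with $C$ depending on $\gamma$. To see this, note that by Proposition
\ref{finite}, for $x\in\omega$ and $v\neq0$ there is $u\in U(\fg)$ with
$e_{n_0}\pi_x(u)v\neq0$. By compactness, finitely many $u_i$ satisfy
\[
|v|\leq\sum_i|e_{n_0}\pi_x(u_i)v|\qquad(x\in\omega,\ v\in V(\gamma)).
\]
So $|q_xp|\leq C\sum_i\|u_ip\|\leq C_\gamma\|p\|$ on $P(\gamma)$, by
(\ref{growth}).

\emph{The norms.} Put $\|v\|_x=\inf\{\|p\|:q_xp=v\}$. One inequality in 1 is
(\ref{qbound}). The other holds because, near each point of $\omega$, the map
$q_x:P(\gamma)\to V(\gamma)$ has a holomorphic right inverse with values in a
finite dimensional subspace.

The group $G$ acts on $\mathcal H=L^2(\{|\nu|\leq t\},H^\sigma)$ through the
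$\pi_\nu$, and the estimates in 2 hold in $\mathcal H$. The vectors $\hat p$
are analytic, since $\pi_\nu(g)\hat p(\nu)(k)$ is real analytic in
$(\nu,g,k)$. So the closures of $P$ and of $\ker q_x$ in $\mathcal H$ are
$G$--invariant. Their quotient is the completion of $V$ in $\|\cdot\|_x$. It
inherits the estimates, because the orthogonal lifting to $\mathcal H$
commutes with $K$. By (\ref{growth}) its $K$--smooth vectors form a smooth
representation of moderate growth, which is $\overline{V_x}$ by Theorem
\ref{CW}. This proves 2.

For the last assertion take $\omega$ to be a neighborhood of a given point.
By (\ref{qbound}) the maps $q_x$ extend, with a uniform bound, to the closure
of $P(\gamma)$. For $p$ in this closure, $x\mapsto q_xp$ is a uniform limit of
holomorphic functions. Near the given point write $v=\sum c_i(x)q_xp_i$, a
finite sum with $p_i\in P$ and $c_i$ holomorphic. Then
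$e_\gamma\pi_x(g)v=\sum c_i(x)q_x(e_\gamma g\hat p_i)$ has the stated
properties.
\end{proof}

Integrating against measures on $G$, we see that the operators $L_n$, $R_n$
and $D_n$ of $V_x$ are holomorphic in $x$ on all of $X$.

\section{Comparison with constant families}

In this section $\dim V=\infty$. Exhaust $X$ by compact sets
$\omega_1,\omega_2,\dots$, each in the interior of the next, and choose norms
$\|\cdot\|_x$ for each of them by Proposition \ref{norms}. An estimate
\emph{on $\omega_l$} refers to the norms chosen for $\omega_l$ and is uniform
in $x\in\omega_l$. The spaces $\C^d$ carry their Euclidean norms. A sequence
of linear maps or vectors depending on $x$ is \emph{polynomially bounded} if,
on each $\omega_l$, its $j$-th term has norm at most $C_lj^{r_l}$.

List the $K$--types of $V$ as $\gamma_1,\gamma_2,\dots$, with $|\gamma_j|$
nondecreasing. There are constants $C,r$ with
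\begin{equation}\label{count}
\dim V[n]\leq C^{n+1},\qquad j\leq C(1+|\gamma_j|)^r,\qquad|\gamma_j|\leq Cj.
\end{equation}
The first bound holds because, at a fixed $x$, the map $L_n:V[n]\to V[n-1]^m$
is injective for large $n$. It implies the second. For the third, the
$K$--types in $\fg\otimes\gamma$ have size at most $|\gamma|+c$ with $c$
fixed. Hence $|\gamma_{j+1}|\leq|\gamma_j|+c$ as soon as
$\sum_{i\leq j}V(\gamma_i)$ generates $V_x$; otherwise this sum would be a
submodule.

\begin{lemma}\label{summand}
There are polynomially bounded sequences of linear maps
\[
\alpha_j(x):V(\gamma_j)\to\C^{d_j},\qquad\beta_j(x):\C^{d_j}\to V(\gamma_j),
\]
holomorphic on $X$, with $\beta_j\alpha_j=1$ and $d_j\leq Cj^r$.
\end{lemma}

\begin{proof}
Fix $n\geq1$ and write $D=D_n$. Call $l\leq n$ good if $\|D\|\leq\frac12$ on
$\omega_l$. By part 1 of Proposition \ref{norms} there is $N\geq1$ such that,
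on each good $\omega_l$,
\[
|D^Nv|\leq\|v\|_x,\qquad\|D^Nv\|_x\leq|v|\qquad(v\in V[n]).
\]
By (\ref{basic}), on all of $X$ we have
\[
1=(1+D+\dots+D^{2N-1})R_n\cdot L_n+D^N\cdot D^N.
\]
This factors the identity of $V[n]$ holomorphically through
\[
V[n-1]^m\oplus\C^{\dim V[n]},
\]
where the second summand is $V[n]$ with the constant norm $|\cdot|$. A given
$l$ is good for all but finitely many $n$. Hence both factors are bounded on
$\omega_l$ by a constant $C_l$ independent of $n$.

Start from $(V[0],|\cdot|)$ and iterate. The identity of $V[n]$ then factors
through $\C^{d(n)}$, where $d(n)=m\,d(n-1)+\dim V[n]$, by holomorphic maps of
norm at most $C_l^{n+1}$ on $\omega_l$ (after enlarging $C_l$). By
(\ref{count}), $d(n)$ grows at most exponentially. Given $j$, take the least
$n$ with $|\gamma_j|\leq2^n$, restrict the first map to $V(\gamma_j)$, and
follow the second by $e_{\gamma_j}$. Since $2^n=O(j)$, all the bounds are
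polynomial in $j$.
\end{proof}

For $k\geq1$ put $V^k=\bigoplus_{k^2\leq j<(k+1)^2}V(\gamma_j)$.

\begin{lemma}\label{line}
There are polynomially bounded sequences $u_k(x)\in V^k$ and
$\eta_k(x)\in(V^k)^*$, holomorphic on $X$, with $\eta_k(u_k)=1$.
\end{lemma}

\begin{proof}
We use B\'ar\'any's theorem \cite{Ba}: if a point of $\R^d$ lies in the convex
hull of each of $d+1$ or more finite sets, then it is a convex combination of
points chosen one from each set.

For $1\leq i\leq d_j$, let $v_{ji}$ be the image under $\beta_j$ of the $i$-th
basis vector. Let $\xi_{ji}$ be the $i$-th coordinate of $\alpha_j$,
multiplied by $d_j/\dim V(\gamma_j)$. Since
$\mathrm{tr}\,\alpha_j\beta_j=\dim V(\gamma_j)$, for each $j$ the holomorphic
functions $f_{ji}=\xi_{ji}(v_{ji})$ have average $1$.

Fix $l$, and cover $\omega_l$ by finitely many coordinate balls whose
concentric doubles lie in $\omega_{l+1}$. Put
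$t=\lfloor k^{1/(1+\dim X)}\rfloor$. The Taylor coefficients of order less
than $t$ at the centers form a real vector space of dimension
$O(t^{\dim X})=o(k)$. There are $2k$ indices $j$ with $k^2<j<(k+1)^2$. So for
large $k$, B\'ar\'any's theorem gives indices $i(j)$ and constants $c_j\geq0$,
for these $j$, such that $\sum c_j=1$ and
\[
\varepsilon=1-\sum_jc_jf_{j,i(j)}
\]
vanishes to order $t$ at each center. On $\omega_{l+1}$ we have
$|\varepsilon|\leq Ck^r$. By the Schwarz lemma,
$|\varepsilon|\leq2^{-t}Ck^r\leq\frac12$ on $\omega_l$ for large $k$.

For each $k$ let $l(k)$ be the largest $l\leq k$ for which some such convex
combination has $|\varepsilon|\leq\frac12$ on $\omega_l$, and use that
combination. Then $l(k)\to\infty$. In the unused summand $V(\gamma_{k^2})$
choose a constant vector $v$ and a constant functional $\xi$ with $\xi(v)=1$.
Choose $N\geq1$ so that $\varepsilon^Nv$ and $\varepsilon^N\xi$ have norm at
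most $1$ on $\omega_1,\dots,\omega_{l(k)}$. Put
\[
u_k=\sum_jc_jv_{j,i(j)}+\varepsilon^Nv,\qquad
\eta_k=(1+\varepsilon+\dots+\varepsilon^{2N-1})\sum_j\xi_{j,i(j)}
+\varepsilon^N\xi.
\]
Different $K$--types do not pair, so
$\eta_k(u_k)=(1-\varepsilon^{2N})+\varepsilon^{2N}=1$. For the finitely many
$k$ with $l(k)$ undefined take $u_k=v$ and $\eta_k=\xi$. On a given $\omega_l$
the geometric sum is bounded by $2$ for all large $k$, so both sequences are
polynomially bounded.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Every holomorphic family $(\pi,V)$ of Harish-Chandra modules over a connected
complex manifold $X$ is globalized by a holomorphic family $(\lambda,W)$ of
smooth Fr\'echet representations over $X$. This family has locally uniform
moderate growth, and $T_x$ extends to an isomorphism of $\overline{V_x}$ onto
$(\lambda_x,W)$.
\end{theorem}

\begin{proof}
If $\dim V<\infty$, take $W=V$ and $T_x=1$, and apply Proposition \ref{norms}.
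Otherwise we take $W=s$, the space of complex sequences $(y_j)$ for which all
the norms $(\sum j^{2d}|y_j|^2)^{1/2}$ are finite. By (\ref{count}),
$\overline{V_x}$ is described in the same way by the norms
$(\sum j^{2d}\|v_j\|_x^2)^{1/2}$, $v_j\in V(\gamma_j)$. This system of norms
is equivalent to the one in Proposition \ref{norms}, uniformly in $x$.
Renumbering coordinates gives an isomorphism $\theta:s\oplus s\to s$, and also
identifies $s$ with the space $s(s)$ of rapidly decreasing sequences in $s$.

Call a family of linear maps between these spaces, or finite sums of them,
\emph{regular} if its continuity estimates are uniform on each $\omega_l$ and
its finite dimensional matrix blocks are holomorphic on $X$. When a sequence
is truncated after $J$ terms, the $d$-th norm of the error is at most $J^{-1}$
times the $(d+1)$-st norm of the sequence. So the series giving the blocks of
a composite converge locally uniformly, and composites of regular families are
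regular. For the same reason, a regular family with values in $s$ sends a
fixed vector of $V$ or of $s$ to a holomorphic function of $x$.

Since $1\leq d_j\leq Cj^r$, concatenation identifies the rapidly decreasing
sequences in $\prod\C^{d_j}$ with $s$. Lemmas \ref{summand} and \ref{line}
therefore give regular families
\[
\overline{V_x}\xrightarrow{\ \alpha\ }s\xrightarrow{\ \beta\ }\overline{V_x},
\qquad
s\xrightarrow{\ u\ }\overline{V_x}\xrightarrow{\ \eta\ }s,
\qquad\beta\alpha=1,\quad\eta u=1.
\]
Here $\alpha=\bigoplus\alpha_j$, $\beta=\bigoplus\beta_j$,
$u(y)=\sum y_ku_k$ and $\eta(v)=(\eta_k(v))_k$. Put $p=\alpha\beta$ and
$p'=1-p$. Define $\Phi:\overline{V_x}\oplus s(s)\to s(s)$ and
$\Theta:\overline{V_x}\oplus s\to\overline{V_x}$ by
\begin{align*}
\Phi(v,w_1,w_2,\dots)&=(\alpha v+p'w_1,\ pw_1+p'w_2,\ pw_2+p'w_3,\dots),\\
\Theta(v,w)&=v-u\eta v+u\theta(\eta v,w).
\end{align*}
They are regular, and so are their inverses
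\begin{align*}
\Phi^{-1}(y_1,y_2,\dots)&=(\beta y_1,\ p'y_1+py_2,\ p'y_2+py_3,\dots),\\
\Theta^{-1}(v)&=(v-u\eta v+uw',\ w''),\qquad(w',w'')=\theta^{-1}\eta v.
\end{align*}
Thus $T_x=\Phi\Theta^{-1}:\overline{V_x}\to s$ is regular with regular
inverse. Put
\[
\lambda_x(g)=T_x\pi_x(g)T_x^{-1}.
\]
By Proposition \ref{norms}, $\pi_x(g)$ satisfies (\ref{growth}) on each
$\omega_l$, and its blocks are continuous in $(x,g)$ and holomorphic in $x$.
Hence $\lambda$ has locally uniform moderate growth. By truncation,
$\lambda_x(g)w$ is continuous in $(x,g,w)$ and holomorphic in $x$. Likewise
$T_xv$ and $T_x^{-1}\lambda_x(e_\gamma)w=e_\gamma T_x^{-1}w$ are holomorphic.
\end{proof}

If one prefers to keep the action of $K$ fixed, a real analytic change of
basis in each $K$--type makes all the spaces $\overline{V_x}$ coincide.

\begin{corollary}\label{fixedK}
Let $W_0\subset\prod V(\gamma)$ be the completion of $V$ in the norms
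$|(1+\Delta)^{d/2}v|$. There are $K$--automorphisms $S_x$ of $V$, real
analytic in $x$ on each $V(\gamma)$, that extend to isomorphisms
$\overline{V_x}\to W_0$. The representations $S_x\pi_x(g)S_x^{-1}$ form a
continuous family of locally uniform moderate growth in which the action of
$K$ is independent of $x$.
\end{corollary}

\begin{proof}
We may assume $\dim V=\infty$. On $(V(\gamma_j),|\cdot|)$ let $S_x$ be the
positive square root of $\int_Kk^{-1}\alpha_j(x)^*\alpha_j(x)k\,dk$. Then
\[
\|\beta_j(x)\|^{-1}\|v\|_x\leq|S_xv|\leq\|\alpha_j(x)\|\,\|v\|_x.
\]
So $S_x$ and its inverse satisfy uniform continuity estimates on each
$\omega_l$, and the truncation argument above applies.
\end{proof}

\section*{Appendices}
\appendix

\section{Division with bounds}\label{division}

Let $Z=\C[z_1,\dots,z_l]$. Call a seminorm on a $Z$--module \emph{stable} if
every element of $Z$ is a bounded operator for it. The first part of the next
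lemma uses the weighted norms familiar from the Grauert--Hironaka division
theorem.

\begin{lemma}\label{div}
1. Let $P$ be a submodule of a finitely generated $Z$--module $B$. Every
stable seminorm $\tau$ on $P$ is dominated by the restriction of a stable
seminorm on $B$.

2. Suppose that an algebra homomorphism $Z\to\C[\fa^*]$ makes $\C[\fa^*]$ a
finitely generated $Z$--module. Then every stable seminorm $\tau$ on
$\C[\fa^*]$ is dominated by a multiple of the $L^2$ norm on some ball in the
complex vector space $\fa^*$.
\end{lemma}

\begin{proof}
1. We may assume that $B$ is free, with basis $b_1,\dots,b_d$: pull $P$ and
$\tau$ back to a free module, and take the quotient seminorm at the end. Order
the monomials $z^\mu b_j$ lexicographically in $(\mu_1,\dots,\mu_l,j)$, and
let $p_1,\dots,p_k$ be a monic Gr\"obner basis of $P$. Let $\|\cdot\|$ be the
weighted $\ell^1$ norm with $\|z^\mu b_j\|=\rho^\mu t_j$; it is stable. Choose
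the positive numbers $t_1,\dots,t_d,\rho_l,\dots,\rho_1$ in this order, each
sufficiently large. Then $\tau(z_ip)\leq\rho_i\tau(p)$, and in each $p_i$ the
lower terms together have at most half the norm of the leading monomial $m_i$.
Put $C=\max\tau(p_i)/\|m_i\|$.

The division algorithm reduces $p\in P$ to zero in finitely many steps. Each
step cancels the current leading term, of norm $\delta$ say, by subtracting
some $cz^\mu p_i$. This lowers the norm by at least $\delta/2$, while
$\tau(cz^\mu p_i)\leq C\delta$. Summing over the steps gives
$\tau(p)\leq2C\|p\|$.

2. Let $b_1=1,b_2,\dots,b_d$ generate $\C[\fa^*]$ over $Z$, and put
$\tau'(f)=\sum\tau(b_if)$. For each coordinate $\nu_j$, the product $\nu_jb_i$
is a $Z$--linear combination of the generators. So
$\tau'(\nu_jf)\leq R\tau'(f)$ for some $R$, and
$\tau(\sum c_\mu\nu^\mu)\leq\tau'(1)\sum|c_\mu|R^{|\mu|}$. Cauchy's estimates
on a large ball finish the proof.
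\end{proof}

\section{Two counterexamples}\label{examples}

Let $G=SU(1,1)$ with $K$ diagonal, and let $H,E,F$ be the standard basis of
$\mathfrak{sl}_2(\C)$, so that $Y=E+F\in\fg_o$. Holomorphic functions
$c,a_n,b_n$ ($n\in\Z$) on $X$ with $a_nb_n=c-n(n+1)$ define a holomorphic
family on $V=\bigoplus\C v_n$ by
\[
Hv_n=2nv_n,\qquad Ev_n=a_nv_{n+1},\qquad Fv_{n+1}=b_nv_n.
\]
Each $V_x$ is finitely generated, because only finitely many $a_nb_n$ vanish
at $x$. Put $A_n=a_0\cdots a_{n-1}$ and $B_n=b_0\cdots b_{n-1}$ for $n\geq1$.
Call the family \emph{realizable} if it equals $(d\lambda,W_K)$ for a
continuous family $(\lambda,W)$ of smooth Fr\'echet representations in which
the action of $K$ is independent of $x$. No growth condition is imposed.

\begin{lemma}\label{obstruction}
There are absolute constants $M_n\geq1$ with the following property. Suppose
that the family is realizable and that $c$ omits all the values $k(k+1)$,
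$k\in\Z$, on a compact set $\omega$. Then
\[
\log|A_n(x)/A_n(y)|\leq M_n+C\qquad(x,y\in\omega,\ n\geq1),
\]
with $C$ independent of $x,y,n$.
\end{lemma}

\begin{proof}
Let $\phi_n(c,t)$ be the coefficient of $v_n$ in $\exp(tY)v_0$ for the module
with all $a_k=1$. Let $\phi_n'(c,t)$ be the coefficient of $v_0$ in
$\exp(tY)v_n$ for the module with all $b_k=1$. By Taylor's formula and
Proposition \ref{norms}, both are $t^n/n!+O(t^{n+1})$, uniformly for bounded
$c$. Choose $t_n\in(0,1]$ and $M_n\geq1$ so that both have modulus at least
$e^{-M_n/2}$ when $t=t_n$ and $|c|\leq n$. Put $h_n=\exp(t_nY)$.

The $K$--finite matrix coefficients of $\lambda_x$ are real analytic, so they
depend only on the module $V_x$. Let $p_n$ be the isotypic projection onto
$\C v_n$. Rescaling the basis gives
\[
p_0\lambda_y(h_n)p_n\lambda_x(h_n)v_0
=A_n(x)B_n(y)\,\phi_n(c(x),t_n)\,\phi_n'(c(y),t_n)\,v_0.
\]
The left side is bounded in $x,y\in\omega$ and $n$, since $p_n$ is an average
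over $K$ against a character and the $h_n$ stay in a compact set. Also
$|A_n(y)B_n(y)|=\prod_{0\leq k<n}|c(y)-k(k+1)|$ has a positive lower bound
independent of $y$ and $n$. This proves the estimate for
$n\geq\sup_\omega|c|$, which suffices.
\end{proof}

\begin{proposition}
There is a holomorphic family over $\C$ that is not realizable over any disc.
\end{proposition}

\begin{proof}
Take $c=-1$, $a_n=1$ for $n<0$, and $A_n(x)=\exp(nM_nx)$ for $n\geq1$. Apply
Lemma \ref{obstruction} to two points with different real parts.
\end{proof}

So $T_x$ cannot in general be constant. Corollary 8.3 of \cite{W} would make
every family realizable. The example just given is repaired by a change of
basis, but the next one is not.

\begin{proposition}
There is a holomorphic family over a Stein domain $X\subset\C^3$ such that no
holomorphic family isomorphic with it, even as a continuous family, is
realizable. In particular it has no globalization in which the action of $K$
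is independent of $x$.
\end{proposition}

\begin{proof}
\emph{The domain.} Let $\Sigma\subset S^3=\R^3\cup\{\infty\}$ be the standard
dyadic solenoid, an intersection of nested solid tori each winding twice
around the preceding one. Place it so that $\infty\in\Sigma$. By Alexander
duality, $\Omega=S^3\setminus\Sigma$ is connected and $H_1(\Omega)=\Z[1/2]$.
Hence $H^1(\Omega,\Z)=0$. Put
\[
X=\{z\in\C^3:|\mathrm{Im}\,z|<\mathrm{dist}(\mathrm{Re}\,z,\Sigma\cap\R^3)\}.
\]
This open set is the intersection of the pseudoconvex sets
$\mathrm{Re}\sum(z_i-y_i)^2>0$, $y\in\Sigma\cap\R^3$, so it is Stein. It has
$\Omega$ as a deformation retract.

\emph{Functions with nonzero winding.} Let $\ell\subset\Omega$ be a meridian
of the first torus. Follow $\Sigma$ from $\infty$ for $2^k$ turns. As
$k\to\infty$ the endpoint tends to $\infty$, and the path, closed up near
$\infty$, links $\ell$ exactly $2^k$ times. After permuting coordinates and
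passing to a subsequence, the endpoints are $(u_n,s_n)\in\C\times\R$,
$n\geq0$, with the $u_n$ large, distinct and tending to $\infty$. Close up the
$n$-th path by the ray $I_n=\{u_n\}\times[s_n,\infty)$. Linking with this
closed curve, suitably oriented, is a class
$\theta_n\in H^1(\Omega\setminus I_n,\Z)$ with $\theta_n(\ell)\neq0$. Its
coboundary is the Thom class of $I_n\cap\Omega$. So the dual class of
$I_n\cap\Omega$ in $H^2(\Omega,\Z)$ is zero.

Put $u=z_1+iz_2$. The map $\rho(z)=(u,\mathrm{Re}\,z_3)$ sends $X$ into
$\Omega$, because $|\rho(z)-\mathrm{Re}\,z|\leq|\mathrm{Im}\,z|$. The endpoint
of $I_n$ is not in $\Omega$, so $\rho^{-1}(I_n)$ is a union of components of
the smooth hypersurface $u=u_n$ in $X$. It meets $\Omega$ transversally in
$I_n\cap\Omega$, so its Chern class vanishes. On a Stein manifold a divisor
with zero Chern class is principal (Oka--Serre). Let $f_n$ be a holomorphic
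function with this divisor. The winding class of $f_n$ on
$\Omega\setminus I_n$ has the same coboundary as $\theta_n$, and equals it
because $H^1(\Omega,\Z)=0$. Thus $f_n$ has nonzero winding number along
$\ell$.

\emph{The family.} Put $a_n=1$ for $n<0$ and $a_n=f_n^{k_n}$ for $n\geq0$.
Choose the positive integers $k_n$ successively so that the winding number of
$A_n$ along $\ell$ has modulus at least $nM_n$. Choose an entire function
$\varphi$ such that $\varphi-n(n+1)$ vanishes to order at least $k_n$ at $u_n$
for all $n\geq0$. Then $c=\varphi(u)$ and $b_n=(c-n(n+1))/a_n$ are holomorphic
on $X$. Move $\ell$ slightly so that $c$ omits all values $k(k+1)$ on a
compact neighborhood $\omega$ of it. The winding numbers do not change.

An isomorphic holomorphic family has the same form and the same $c$, with
$A_n$ replaced by a holomorphic function $A_n'$ that differs from it by a
continuous nowhere vanishing factor. Since $H^1(X,\Z)=0$, the winding numbers
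are the same. Suppose that this family is realizable. By Lemma
\ref{obstruction} the harmonic function $\log|A_n'|$ has oscillation $O(M_n)$
on $\omega$, hence gradient $O(M_n)$ on $\ell$. By the Cauchy--Riemann
equations the winding number of $A_n'$ is $O(M_n)$, a contradiction.
\end{proof}

\end{document}
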